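\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title{One Standard Deviation for Complex Discrepancy: An Exact Bound via Colorings of Bounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complex Spencer conjecture asserts that every $n\times n$ matrix with entries of modulus at most one maps some unimodular vector to a vector with entries of modulus at most $\sqrt n$. When the phases are relaxed to unit vectors in $\C^d$, semidefinite rank reduction gives this exact bound with $d$ of order $\sqrt n$. In this paper, we show that an absolute constant $d$ suffices for every matrix and every $n$, with no error term. More precisely, the squared rank-$d$ discrepancy of $A$ is at most $n-\frac1{15}\|A^HA/n-I\|_*$, so complex Hadamard matrices are the only extremizers. The coloring is assembled from weighted superpositions of beams matched to the rows and columns. Its errors are removed by infinitely many corrections that reuse the same coordinates, while an anchor block cancels their cross terms. This settles the bounded-rank version of the conjecture. The original case $d=1$ remains open.
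\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{iscrepancy} theory studies how to choose coefficients of fixed magnitude so that many linear forms are small at once. Spencer's theorem \cite{spencer} states that every real $n\times n$ matrix $A$ with entries in $[-1,1]$ admits a sign vector $x$ with $\|Ax\|_\infty\le6\sqrt n$. The constant has since been lowered \cite{pv}, and the more general Koml\'os conjecture has recently been proved \cite{gfl}. However, the best constant is unknown in both problems.

Over the complex field, a sharp answer is expected. Kobos and Varivoda \cite{kv} conjectured that $\|Ax\|_\infty\le\sqrt n$ can always be achieved with $|x_j|=1$ when $|A_{ij}|\le1$, and they proved this for $n\le3$. In array terms, $n$ phase-only elements should be able to hold the interference at $n$ receivers at the incoherent level. Every complex Hadamard matrix shows that the bound cannot be lowered. Guillen and Kobzar \cite{gk} obtained it for circulant matrices and, from the Sinkhorn normal form of Idel and Wolf \cite{iw}, for matrices with orthogonal rows. They list the constant for general matrices as an open problem.

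A standard relaxation replaces each phase by a unit vector in $\C^d$ \cite{nikolov,cgrt}. For $d=n$, an orthonormal basis attains $\sqrt n$. The rank reduction of Barvinok and Pataki \cite{barvinok,pataki} preserves the exact bound with $d=O(\sqrt n)$. Random projection \cite{jl} reaches $d=O(\varepsilon^{-2}\log n)$, but it loses a factor $1+\varepsilon$. The bounds of \cite{spencer,pv,gfl,gk} hold at rank one, but they lose constant factors. To our knowledge, it has remained open whether the exact bound holds at any rank independent of $n$. We answer this question, and our contributions are the following.

\begin{itemize}
\item We prove that one absolute constant $d$ gives rank-$d$ discrepancy at most $\sqrt n$ for all $n$ and all $A$ with $|A_{ij}|\le1$. No orthogonality, randomness, or largeness of $n$ is assumed.
\item We quantify the gain away from the extremizers. The squared discrepancy is at most $n-\frac1{15}\|A^HA/n-I\|_*$, and this form is optimal up to the factor $15$.
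\item We develop a scheme that turns an approximate low-rank coloring into an exact one by adding a bounded number of coordinates.
\end{itemize}

We do not prove the conjecture of \cite{kv} itself, which is the case $d=1$. Our constant $d$ is large and has not been optimized.

The proof relies on the signing criterion of Guo, Fang, and Lu \cite{gfl} and on the partition theorem of Marcus, Spielman, and Srivastava \cite{mss}. The use of Fisher information in discrepancy goes back to Smirnov and Vershynin \cite{sv}, and a Fisher form of the signing criterion appears in \cite{as}. Semidefinite duality for vector discrepancy is due to Nikolov \cite{nikolov}. Removing a quadratic defect by geometrically decreasing perturbations is an idea of Nash \cite{nash}.

Sections II and III give the model and the design objectives. Section IV presents the building blocks and the scheme. Section V states the main theorem, and Section VI concludes. Proofs are collected in the appendices.

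We write $X_j$ for the $j$th row of a matrix $X$, and $\|X\|_\infty$ for its largest Euclidean row norm. The symbols $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_*$ denote the Euclidean or operator norm, the Frobenius norm, and the trace norm. Matrix spaces carry the real inner product $\langle X,Y\rangle=\Re\tr(X^HY)$. Horizontal and vertical concatenations are $[X,Y]$ and $[X;Y]$. For a subspace $V\subseteq\C^n$, $V^d$ is the space of $n\times d$ matrices with columns in $V$. For Hermitian $F$, we put $|F|=(F^2)^{1/2}$. The letters $C,c$ and the notation $O(\cdot)$ stand for positive absolute constants that may change between occurrences.

\section{System Model}
\subsection{Discrepancy Model}
Let $A\in\C^{n\times n}$ satisfy $|A_{ij}|\le1$. Its rank-$d$ discrepancy is
\begin{align}
D_d(A)\triangleq\min\big\{\|AX\|_\infty:\ X\in\C^{n\times d},\ \|X_j\|=1\ \forall j\big\}.
\end{align}
This quantity is nonincreasing in $d$. We normalize by setting
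\begin{align}
B\triangleq A/\sqrt n,\qquad F\triangleq B^HB-I,\qquad \gamma\triangleq\|F\|_*/n .
\end{align}
All rows and columns of $B$ have norm at most one, and $0\le\gamma\le2$. Moreover, $\gamma=0$ exactly when $A$ is a complex Hadamard matrix.

\subsection{Power Model}
We view $B$ as a channel with $n$ inputs $j\in\cI$ and $n$ outputs $i\in\cO$. The $2n$ elements $s$ of the disjoint union of $\cI$ and $\cO$ are called \emph{ports}, and they index the rows of $S\triangleq[I;B]$. The power of $X$ at port $s$ is
\begin{align}
p_s(X)\triangleq\|(SX)_s\|^2 .
\end{align}
Powers add under horizontal concatenation. Let $Q$ be a unitary eigenbasis of $F$, and define
\begin{align}\label{eq:ell}
\hat S\triangleq[I;B;Q^H],\qquad N(X)\triangleq\|\hat SX\|_\infty,\qquad
\ell(X)\triangleq\tr(X^H|F|X)\le\gamma nN(X)^2 .
\end{align}

\section{Design of Performance Objectives}
We seek a matrix $X$ with boundedly many columns that meets two objectives.

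\textbf{1) Exact input power}: $p_j(X)=1$ for every $j\in\cI$.

\textbf{2) Output margin}: $p_i(X)\le1-\gamma/15$ for every $i\in\cO$.

Without the rank constraint, both can be met, and a few designated outputs can even be given a constant margin.

\begin{proposition}[Target covariance]\label{prop:sdp}
Let $\kappa\ge1$, and let $\mathcal T\subseteq\cO$ satisfy $|\mathcal T|\le\kappa\gamma n$. There is a matrix $0\preceq R\preceq2I$ with unit diagonal such that
\begin{align}\label{eq:v}
v_i\triangleq(BRB^H)_{ii}\le1-\frac{\gamma}{14}-\frac{\mathbf 1\{i\in\mathcal T\}}{14\kappa},\qquad\forall i\in\cO .
\end{align}
\end{proposition}
\begin{IEEEproof}See Appendix \ref{app:sdp}.\end{IEEEproof}

Since $\gamma$ can be zero or arbitrarily small, a low-rank approximation of $R$ with fixed accuracy is not enough. We will instead match the target powers exactly at most ports, up to one shift common to the outputs. A single energy balance will then bound that shift by a small multiple of $\gamma$.

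\section{Bounded-Rank Construction}
\subsection{Regular Ports and Matched Beams}
Write $B=U+E$, where $U$ is a unitary polar factor of $B$. Since $(x-1)^2\le|x^2-1|$ for $x\ge0$, we have $\|E\|_F^2\le\gamma n$. For a small $\delta>0$, let
\begin{align}
\cI_0\triangleq\{j\in\cI:\|Ee_j\|\le\delta^2\}.
\end{align}
Restrict $E$ to the vectors supported on $\cI_0$. Let $V$ be the span of the right singular vectors of this restriction with singular value at most $\delta$, and let $P$ be the orthogonal projection onto $V$. Put
\begin{align}
\cO_0\triangleq\{i\in\cO:\|E^He_i\|\le\delta,\ \|(I-P)U^He_i\|\le\delta\}.
\end{align}
The ports in $\cN\triangleq\cI_0\cup\cO_0$ are called \emph{regular}. Markov's inequality gives $n-|\cI_0|\le\gamma n/\delta^4$ and $\tr(I-P)\le2\gamma n/\delta^4$. Hence, with $\kappa\triangleq3\delta^{-6}$,
\begin{align}\label{eq:count}
n-|\cI_0|\le\kappa\gamma n,\qquad n-|\cO_0|\le\kappa\gamma n .
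\end{align}
Vectors in $V$ vanish at irregular inputs. Since $\|EP\|\le\delta$, we also have $\|SP\|^2\le3$ and $\|\hat SP\|\le2$.

The \emph{matched beams} of the regular ports are $\phi_j\triangleq Pe_j$ and $\phi_i\triangleq PB^He_i$, so that $(SX)_s=\phi_s^HX$ for $X\in V^d$. For weights $z\in\R^{\cN}$, let $M_z\triangleq\sum_sz_s\phi_s\phi_s^H$. The identity $M_zX=PS^H\diag(z)SX$, with $z$ extended by zero, shows that
\begin{align}\label{eq:Mz}
\|M_zX\|_F\le2\|z\|N(X),\qquad X\in V^d .
\end{align}
Let $\chi\in\R^{\cN}$ be the indicator of $\cO_0$. The energy balance is measured by the quadratic form
\begin{align}\label{eq:q}
q(X)\triangleq\sum_{i\in\cO_0}p_i(X)-\|X\|_F^2\le\tr(X^HFX)\le\ell(X).
\end{align}

\subsection{Building Blocks}
The first block realizes any nearly constant power profile, up to a multiple of $\chi$. It also stays bounded under a prescribed linear test.

\begin{proposition}[Correction block]\label{prop:corr}
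There are absolute constants $d_1$ and $C_0\ge1$ such that the following holds when $\delta$ is small enough and $\kappa\gamma\le\delta$. Let $u\in[-\frac14,\frac14]^{\cN}$, and let $\cL:V^{d_1}\to\R^m$ be a real-linear contraction, with $m$ arbitrary. Then there are $\Delta\in V^{d_1}$ and $\rho\in\R$ with
\begin{align}
|p_s(\Delta)-1-u_s-\rho\chi_s|\le\tfrac1{16}\ \ \forall s\in\cN,\qquad N(\Delta)\le C_0,\qquad\|\cL\Delta\|_\infty\le C_0 .
\end{align}
\end{proposition}
\begin{IEEEproof}See Appendix \ref{app:corr}.\end{IEEEproof}

The second block can change the powers to first order in every direction, again up to a multiple of $\chi$.

\begin{proposition}[Anchor block]\label{prop:anchor}
There is an absolute constant $c_0>0$ such that the following holds when $\delta$ is small enough and $\kappa\gamma\le\delta$. For some $d_2$ depending only on $\delta$, there is $Z\in V^{d_2}$ with $N(Z)\le1$ and
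\begin{align}
\|M_zZ\|_F\ge c_0\|z\|,\qquad\forall z\in\R^{\cN}\text{ with }z\perp\chi .
\end{align}
\end{proposition}
\begin{IEEEproof}See Appendix \ref{app:anchor}.\end{IEEEproof}

We now fix $\delta$ so that both propositions apply, which makes $\kappa$ and $d_2$ absolute constants. Let $R$ and $v_i$ be given by Proposition \ref{prop:sdp} with $\mathcal T=\cO\setminus\cO_0$. The third block approximates $R$ with an energy error proportional to $\gamma$.

\begin{proposition}[Main block]\label{prop:main}
For every $\eta\in(0,1)$, there are a matrix $X_0$ whose number of columns depends only on $\eta$, and targets $t_j=1$ for $j\in\cI$ and $t_i\in[0,v_i]$ for $i\in\cO$, such that
\begin{align}
|p_s(X_0)-t_s|\le C\eta^{1/16}\ \text{ at all }2n\text{ ports},\qquad
q(X_0)\le\sum_{i\in\cO_0}t_i-n+C\sqrt\eta\,\gamma n .
\end{align}
\end{proposition}
\begin{IEEEproof}See Appendix \ref{app:main}.\end{IEEEproof}

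\subsection{Proposed Scheme}\label{sec:scheme}
When $\gamma$ exceeds a small constant $\gamma_0$, the main block and one more column suffice. For $\gamma\le\gamma_0$, we use three stages. Their parameters $\epsilon$, $\eta$, and $k_0$ are absolute constants chosen in Appendix \ref{app:thm}.

\subsubsection{Initialization}
Put $a=\epsilon/12$ and
\begin{align}\label{eq:init}
X_1=\big[\sqrt{1-2\epsilon}\,X_0,\ y,\ \sqrt a\,Z\big],\qquad\tau_s=(1-2\epsilon)t_s+2\epsilon .
\end{align}
Here $y$ is a single column, supported on the irregular inputs, that raises their powers to exactly one. With $\epsilon_k=2^{1-k}\epsilon$, the iterates will satisfy
\begin{align}\label{eq:inv}
\tau_s-p_s(X_k)=\epsilon_k\big(2+u_s^{(k)}\big)+\rho_k\chi_s\ \ \forall s\in\cN,\qquad\|u^{(k)}\|_\infty\le\tfrac14,
\end{align}
for some $\rho_k\in\R$.

\subsubsection{Correction in New Coordinates}
For $1\le k<k_0$, take a correction block $\Delta_k$ for $u^{(k)}$ and set $X_{k+1}=[X_k,\sqrt{\epsilon_k}\Delta_k]$.

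\subsubsection{Correction in Reused Coordinates}
Append the working block $W_{k_0}=0\in V^{d_1}$, and denote the anchor columns by $Z_{k_0}=\sqrt aZ$. For $k\ge k_0$, only these two blocks change:
\begin{align}\label{eq:update}
W_{k+1}=W_k+\sqrt{\epsilon_k}\,\Delta_k,\qquad Z_{k+1}=Z_k+\sqrt{\epsilon_k}\,\Theta_k .
\end{align}
Again $\Delta_k$ is a correction block for $u^{(k)}$. The matrix $\Theta_k$ depends linearly on $\Delta_k$, and it is chosen so that the cross terms of the two updates cancel up to a multiple of $\chi$.

\section{Performance Analysis}
The scheme converges and meets both objectives of Section III. This gives our main result.

\begin{theorem}\label{thm}
There is an absolute constant $d$ such that, for every $n\ge1$ and every $A\in\C^{n\times n}$ with $|A_{ij}|\le1$,
\begin{align}\label{eq:thm}
D_d(A)^2\le n-\frac1{15}\Big\|\frac1nA^HA-I\Big\|_* .
\end{align}
In particular, $D_d(A)\le\sqrt n$, with equality if and only if $A$ is a complex Hadamard matrix.
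\end{theorem}
\begin{IEEEproof}See Appendix \ref{app:thm}.\end{IEEEproof}

\begin{remark}[Sharpness]
The Fourier matrix gives $\max_AD_d(A)=\sqrt n$ for every $n$. If $A$ is $t$ times a Hadamard matrix with $0\le t\le1$, then $D_d(A)^2=t^2n=n-\|F\|_*$. Thus the coefficient $1/15$ in \eqref{eq:thm} cannot be raised above one.
\end{remark}

\begin{remark}[Real matrices]
Identifying $\C^d$ with $\R^{2d}$ shows that the rank-$2d$ vector discrepancy of \cite{cgrt} is at most $\sqrt n$ for every real $A\in[-1,1]^{n\times n}$. Hence Spencer's theorem holds with constant one for colors in a sphere of fixed dimension.
\end{remark}

\section{Conclusion}
We have shown that the exact bound $\sqrt n$ of the complex Spencer conjecture is attained by colorings of bounded rank, and that Hadamard matrices are its only extremizers. Two questions remain. The first is the least admissible rank, which is one according to \cite{kv}. Our argument needs many coordinates for concentration and does not approach that value. The second is whether the constant-one bound of \cite{nikolov}, for columns of Euclidean norm at most one, also holds exactly at bounded rank.

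\appendices
\section{Preliminary Lemmas}
We use the following known results.
\begin{itemize}
\item[(R1)] \emph{Gaussian correlation} \cite{royen}. Under a centered Gaussian law, $\Pr(\Omega\cap\Omega')\ge\Pr(\Omega)\Pr(\Omega')$ for symmetric convex sets $\Omega,\Omega'$.
\item[(R2)] \emph{Brascamp--Lieb} \cite{bl}. A density proportional to $e^{-\|z\|^2/2}$ times a log-concave function has covariance at most $I$.
\item[(R3)] \emph{Signing criterion} \cite[Cor.~2.3]{gfl}. Let $\Omega$ be a bounded, open, symmetric convex set. Suppose that it supports a probability density $f$ with $\int|\partial_uf|\le|u|$ for all $u$, where $|\cdot|$ is a Euclidean norm. Then any finite family of vectors with $|y_s|\le1/3$ has a signed sum in $\Omega$.
\item[(R4)] \emph{Grothendieck factorization} \cite{pisier}. If a real matrix $Y$ satisfies $|z^TYz'|\le b$ for all sign vectors $z,z'$, there are probability vectors $\mu,\mu'$ with $|z^TYz'|\le2b(\sum\mu_sz_s^2)^{1/2}(\sum\mu'_sz_s'^2)^{1/2}$ for all real $z,z'$.
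\item[(R5)] \emph{Partition theorem} \cite[Cor.~1.5]{mss}. If $\sum u_su_s^H\preceq I$ and $\|u_s\|^2\le b$, the indices split into two parts, on each of which $\|\sum u_su_s^H\|\le(2^{-1/2}+\sqrt b)^2$. The statement in \cite{mss} assumes that the sum equals $I$, which is arranged by adding short vectors.
\end{itemize}

\begin{lemma}\label{lem:cut}
Let $g$ be standard Gaussian in $\R^D$, and let $\Phi_s$ be finitely many linear maps from $\R^D$ to Euclidean spaces. Let $r_s\ge h_s>0$ satisfy $\pi_s\triangleq\Pr(\|\Phi_sg\|>r_s)\le\frac12$, and put $\Gamma=90\sum_s\pi_sh_s^{-2}\Phi_s^T\Phi_s$. There is an even $C^2$ probability density $f$ with
\begin{align}
\{f>0\}=\{z:\|\Phi_sz\|<r_s+h_s\ \forall s\},
\end{align}
whose Fisher matrix $J$ and covariance $\Sigma$ satisfy $J\preceq I+\Gamma$ and $I-\Gamma\preceq\Sigma\preceq I$.
\end{lemma}
\begin{IEEEproof}
The function $\psi(t)=(1-t_+^3)_+^3$ is $C^2$, nonincreasing, and log-concave. For $\varphi=-\log\psi$, differentiation gives $\psi\varphi'\le9$ and $\psi\varphi''\le45$ on $[0,1)$. Define
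\begin{align}
\psi_s(z)=\psi\Big(\frac{\|\Phi_sz\|-r_s}{h_s}\Big),\qquad f(z)\propto e^{-\|z\|^2/2}\prod_s\psi_s(z).
\end{align}
The Hessian of $f$ integrates to zero and vanishes where $f=0$. Hence $J=\E_f[\nabla^2(-\log f)]$.

Let $\Omega_s=\{\|\Phi_sz\|\le r_s\}$. The Hessian of $-\log\psi_s$ vanishes on $\Omega_s$. Since $r_s\ge h_s$, it is at most $45h_s^{-2}\psi_s^{-1}\Phi_s^T\Phi_s$ elsewhere. Apply (R1) to $\Omega_s$ and the level sets of $\Psi=\prod_{s'\ne s}\psi_{s'}$. This gives $\E[\mathbf 1_{\Omega_s}\Psi(g)]\ge(1-\pi_s)\E[\Psi(g)]$, so
\begin{align}
\E_f\Big[\frac{\mathbf 1_{\Omega_s^c}}{\psi_s}\Big]\le\frac{\E[\mathbf 1_{\Omega_s^c}\Psi(g)]}{\E[\mathbf 1_{\Omega_s}\Psi(g)]}\le\frac{\pi_s}{1-\pi_s}\le2\pi_s .
\end{align}
Thus $J\preceq I+\Gamma$. The Cram\'er--Rao inequality gives $\Sigma\succeq J^{-1}\succeq I-\Gamma$, and (R2) gives $\Sigma\preceq I$.
\end{IEEEproof}

\begin{lemma}\label{lem:gauss}
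For every $\eta\in(0,1)$ there is $d=d(\eta)$ with the following property. Let $0\preceq R\preceq3I$ be $n\times n$. Let $T$ have $n$ columns and rows of norm at most one, and put $\nu_s=(TRT^H)_{ss}$. Let $\cL:\C^{n\times d}\to\R^m$ be a real-linear contraction. Then there is a random $X\in\C^{n\times d}$, with columns in the range of $R$, that always satisfies
\begin{align}\label{eq:g1}
\|(TX)_s\|^2\le\nu_s+\eta\ \ \forall s,\qquad\|\cL X\|_\infty\le1 .
\end{align}
Moreover, $\Xi\triangleq R-\E[XX^H]$ satisfies
\begin{align}\label{eq:g2}
0\preceq\Xi\preceq\eta(I+RT^HTR),\qquad\E\big(\nu_s-\|(TX)_s\|^2\big)_+\le\eta+(T\Xi T^H)_{ss}.
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $X=R^{1/2}G/\sqrt{2d}$ with $G\in\C^{n\times d}\cong\R^{2nd}$. If $G$ is standard Gaussian in $\R^{2nd}$, then $\|(TX)_s\|^2$ has mean $\nu_s\le3$ and variance at most $9/d$. Each coordinate of $\cL X$ has variance at most $3/(2d)$.

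Apply Lemma \ref{lem:cut} to the maps $G\mapsto(TX)_s$, with $h_s=\eta/11$ and $r_s=\sqrt{\nu_s}+h_s$, and to the coordinates of $\cL X$, with $r=h=\frac12$. By Chebyshev's inequality, its hypothesis holds once $d$ is large in terms of $\eta$. Drawing $G$ from $f$ gives \eqref{eq:g1}.

The operator $\Gamma$ is at most $\frac{C}{d\eta^2}(I+R^{1/2}T^HTR^{1/2})$, acting on each column. For $w\in\C^n$, the number $w^H\Xi w$ is the average of the quadratic form $I-\Sigma$ over the $2d$ matrices $\zeta R^{1/2}we_k^T$, where $k\le d$ and $\zeta\in\{1,\sqrt{-1}\}$. Hence
\begin{align}
0\preceq\Xi\preceq\frac{C}{d\eta^2}(R+RT^HTR),
\end{align}
which proves the first part of \eqref{eq:g2} for large $d$. The second part follows because, by \eqref{eq:g1}, the positive part is at most $\nu_s+\eta-\|(TX)_s\|^2$.
\end{IEEEproof}

Let $\hat e_s\in\C^{2n}$ be the basis vector of port $s$. We call $w_s\in\C^n$ a \emph{$\beta$-beam} for $s$ if
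\begin{align}\label{eq:beam}
Sw_s=\hat e_s+f_s+g_s,\qquad\|f_s\|_\infty\le n^{-1/2},\qquad\|g_s\|\le\beta .
\end{align}
For example, $e_j$ is a $0$-beam for input $j$.

\begin{lemma}\label{lem:sparse}
Let $\cS$ be a set of $\theta n$ ports with $\beta$-beams $w_s$. Let $\alpha_s\in[0,2]$ on $\cS$ and $\alpha_s=0$ elsewhere. Let $\cL:\C^n\to\R^m$ be real-linear with $\|\cL w_s\|\le1$. There are signs $\sigma_s$ such that $x=\sum_{s\in\cS}\sigma_s\alpha_sw_s$ satisfies
\begin{align}
\big|\sqrt{p_s(x)}-\alpha_s\big|\le C(\beta+\theta^{1/4})\ \text{ at all ports},\qquad
\ell(x)\le C\sum_{s\in\cS}\alpha_s^2\ell(w_s),\qquad\|\cL x\|_\infty\le C .
\end{align}
\end{lemma}
\begin{IEEEproof}
We may assume $0<\theta\le2$. The map $\sigma\mapsto\ell(x)$ is a positive semidefinite form on $\R^{\cS}$ with trace $\sum\alpha_s^2\ell(w_s)$. Let $Y$ be an orthogonal eigenbasis of it. Form the real vectors
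\begin{align}
y_s=\Big[e_s;\ Y^Te_s;\ \frac{\alpha_s}2\cL w_s;\ \frac{\alpha_s}{2\beta}g_s\Big],\qquad\|y_s\|^2\le4 .
\end{align}
Here $e_s\in\R^{\cS}$. The last part is split into real and imaginary parts, and is omitted if $\beta=0$.

Apply Lemma \ref{lem:cut} in the space containing the $y_s$, with two families of maps. The first consists of all coordinates, with $r=h=1$. The second consists of the $2n$ complex entries of $\frac12\sum_sz_s\alpha_sf_s$, where $z_s$ are the first $|\cS|$ coordinates, with $r=h=2\theta^{1/4}$. Each of these entries has Gaussian second moment at most $\theta$, so its tail probability is at most $\sqrt\theta/4$. Therefore
\begin{align}
y_s^T(I+\Gamma)y_s\le46\cdot4+90\cdot2n\cdot\frac{\sqrt\theta}4\cdot\frac1{4\sqrt\theta}\cdot\frac1n<14^2 .
\end{align}
By the Cauchy--Schwarz inequality, $\int|\partial_uf|\le(u^T(I+\Gamma)u)^{1/2}$. So (R3) gives signs with $\frac1{42}\sum\sigma_sy_s\in\{f>0\}$.

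It follows that $\|\sum\sigma_s\alpha_sf_s\|_\infty\le C\theta^{1/4}$ and $\|\sum\sigma_s\alpha_sg_s\|_\infty\le C\beta$, which proves the first claim. The other two follow from $\|Y^T\sigma\|_\infty\le84$ and $\|\cL x\|_\infty\le168$.
\end{IEEEproof}

In the next lemma and in Appendices \ref{app:corr} and \ref{app:anchor}, $C$ and $O(\cdot)$ do not depend on $\delta$.

\begin{lemma}\label{lem:K}
For $s\in\cN$, the vector $\phi_s$ is a $6\delta$-beam, and $1-6\delta\le\|\phi_s\|^2\le1$. Define $K_{ss'}=|\phi_{s'}^H\phi_s|^2$ for $s,s'\in\cN$. Let $K^0_{ss'}$ equal $1$ if $s=s'$, equal $1/n$ if one port is an input and the other an output, and equal $0$ otherwise. Then every absolute row sum of $K-K^0$ is $O(\delta)$.
\end{lemma}
\begin{IEEEproof}
For $j\in\cI_0$, let $\phi'=e_j-\phi_j$. By the definition of $V$, the vectors $E\phi_j$ and $E\phi'$ are orthogonal, and $\delta\|\phi'\|\le\|E\phi'\|\le\|Ee_j\|\le\delta^2$. So \eqref{eq:beam} holds with $f_j=[0;Be_j]$ and $g_j=-S\phi'$.

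For $i\in\cO_0$, we have $\|\phi_i-U^He_i\|\le2\delta$. Hence $\|\phi_i-B^He_i\|\le3\delta$ and $\|B\phi_i-e_i\|\le2\delta+\|E\phi_i\|\le3\delta$. So \eqref{eq:beam} holds with $f_i=[B^He_i;0]$.

Since $\phi_{s'}^H\phi_s=(S\phi_s)_{s'}$, the lower bound on $\|\phi_s\|^2$ follows, and the upper bound is immediate. Dropping $g_s$ changes the squared moduli of the entries of $S\phi_s$ by $O(\delta)$ in total. Finally, $f_s$ is supported on the $n$ ports of the side opposite to $s$, and $\|f_s\|\ge1-\delta$. Its squared entries are at most $1/n$, so they differ from $1/n$ by at most $2\delta$ in total.
\end{IEEEproof}

\section{Proof of Proposition \ref{prop:sdp}}\label{app:sdp}
Fix weights $\lambda_i\ge0$ with sum $n$. Let $\Lambda=\diag(\lambda)$, $M=B^H\Lambda B$, and $m=\|M-I\|_*$. The entry bound on $B$ gives $M_{jj}\le1$. Let $M'$ be the off-diagonal part of $M$, so that $m\le n-\tr M+\|M'\|_*$.

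Let $Y$ be the off-diagonal part of the matrix sign of $M'$, and put $R=I-Y/2$. Since $\|Y\|\le2$, this matrix has unit diagonal and $0\preceq R\preceq2I$. Moreover,
\begin{align}\label{eq:s1}
\sum_i\lambda_i(BRB^H)_{ii}=\tr M-\tfrac12\|M'\|_*\le n-\tfrac m2 .
\end{align}

As $B$ is square, $M$ has the same eigenvalues as $\Lambda^{1/2}BB^H\Lambda^{1/2}$, whose $i$th diagonal entry is at most $\lambda_i$. Hence
\begin{align}
\sum_i(\lambda_i-1)_+=\sum_i(1-\lambda_i)_+\le m .
\end{align}
This gives $\|M-B^HB\|_*\le\sum_i|\lambda_i-1|\le2m$, and so $\gamma n\le3m$. It also gives $\sum_{i\in\mathcal T}\lambda_i\le|\mathcal T|+m\le4\kappa m$. Therefore
\begin{align}\label{eq:s2}
\sum_i\lambda_i\Big(\frac\gamma{14}+\frac{\mathbf 1\{i\in\mathcal T\}}{14\kappa}\Big)\le\frac m2 .
\end{align}
By \eqref{eq:s1} and \eqref{eq:s2}, each weighted average of the inequalities \eqref{eq:v} is satisfied by some admissible $R$. The admissible matrices form a compact convex set, so the minimax theorem provides one $R$ satisfying all of them.

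\section{Proof of Proposition \ref{prop:corr}}\label{app:corr}
Choose the weights
\begin{align}
z_i=\tfrac12+u_i\ \ (i\in\cO_0),\qquad z_j=\tfrac12+u_j-\frac1n\sum_{i\in\cO_0}u_i\ \ (j\in\cI_0).
\end{align}
They lie in $[0,1]$, so $0\preceq M_z\preceq3I$. By Lemma \ref{lem:K} and $|\cO_0|\ge(1-\delta)n$,
\begin{align}
\nu_s\triangleq\phi_s^HM_z\phi_s=(Kz)_s=1+u_s+\rho\chi_s+O(\delta),\qquad\rho=\frac1n\sum_{j\in\cI_0}z_j-\frac12 .
\end{align}

Apply Lemma \ref{lem:gauss} with covariance $M_z$, with $T=\hat S$, and with the test $X\mapsto\cL[PX,0]$, where $d_1=d(\eta)+1$. Then $N(X)\le2$. Since $\|\hat SM_z\|\le6$, we have $\Xi\preceq37\eta I$. By \eqref{eq:g2}, some realization has deficits $\xi_s=(\nu_s-p_s(X))_+$ with $\sum_{s\in\cN}\xi_s\le76\eta n$.

The set $\cS=\{s\in\cN:\xi_s>\sqrt\eta\}$ has at most $76\sqrt\eta\,n$ elements. Apply Lemma \ref{lem:sparse} to it, with beams $\phi_s$, amplitudes $\sqrt{\xi_s}$, and the test $x\mapsto\frac13(\cL[0,Px],\hat SPx)$ written in real coordinates. The resulting column $x$ lies in $V$. The block $\Delta=[X,x]$ satisfies $N(\Delta)\le C$, $\|\cL\Delta\|_\infty\le C$, and
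\begin{align}
p_s(\Delta)=\nu_s+O(\delta+\eta^{1/8}),\qquad s\in\cN .
\end{align}
It remains to take $\eta$ and $\delta$ below suitable absolute constants.

\section{Proof of Proposition \ref{prop:anchor}}\label{app:anchor}
\emph{1) A block that handles most ports}: Let $G\in V^d$ have independent circular Gaussian columns with covariance $P/d$. Define the real symmetric matrix $K^G$ by $z^TK^Gz'=\langle M_zG,M_{z'}G\rangle$. Its mean is $K$.

For sign vectors $z,z'$, we have $\|M_zM_{z'}\|\le9$. Thus $z^TK^Gz'$ is a sum of at most $dn$ independent standard exponential variables with coefficients of modulus at most $9/d$. By Bernstein's inequality, it deviates from its mean by more than $\delta^6n$ with probability at most $2\exp(-c\delta^{12}dn)$. There are at most $2^{4n}$ pairs $z,z'$.

Each of the $3n$ rows of $\hat SG$ has norm at most $2$ with probability at least $3/4$. By (R1), $\Pr(N(G)\le2)\ge(3/4)^{3n}$. Hence, for $d$ large in terms of $\delta$ only, some $G$ satisfies $N(G)\le2$ and $|z^T(K^G-K)z'|\le\delta^6n$ for all sign vectors.

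Take $\mu,\mu'$ from (R4), and let $\cS=\{s:\mu_s+\mu'_s>2/(\delta^4n)\}$. Then $|\cS|\le\delta^4n$. Given $z\perp\chi$, write $z=z'+z''$, where $z''$ is the part on $\cS$. We have $|z'^T(K^G-K)z'|\le4\delta^2\|z\|^2$.

Since $z\perp\chi$, we have $z^TK^0z=\|z\|^2$. Lemma \ref{lem:K} gives $\|K-K^0\|=O(\delta)$ and $\|K\|\le3$. Together with \eqref{eq:Mz}, this yields, for small $\delta$,
\begin{align}\label{eq:a1}
\|M_zG\|_F\ge\|K^{1/2}z'\|-2\delta\|z\|-4\|z''\|\ge\tfrac12\|z\|-6\|z''\| .
\end{align}

\emph{2) Four columns that handle the remaining ports}: Let $Y$ be the Gram matrix of the beams $\phi_s$ on one side, either $\cI_0$ or $\cO_0$. Then $Y\preceq(1+\delta)^2I$. By Lemma \ref{lem:K}, $I-Y/(1+\delta)^2$ is a positive semidefinite contraction with diagonal $O(\delta)$. Apply (R5) to vectors having this contraction as their Gram matrix. The side splits into two parts, and for small $\delta$ the principal submatrix of $Y$ on each part is at least $I/4$.

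Consequently, $\cS$ splits into four sets $\cS_k$ such that $\|\sum_{s\in\cS_k}b_s\phi_s\|\ge\|b\|/2$ for all $b\in\C^{\cS_k}$. Apply Lemma \ref{lem:sparse} to $\cS_k$, with beams $\phi_s$, unit amplitudes, and the test $\hat SP/2$. We obtain $x_k\in V$ with $N(x_k)\le C$ and $|\phi_s^Hx_k|=\mathbf 1\{s\in\cS_k\}+O(\delta)$. Since $M_zx_k=\sum_sz_s(\phi_s^Hx_k)\phi_s$ and $\|SP\|^2\le3$,
\begin{align}\label{eq:a2}
\|M_zx_k\|\ge\tfrac12\|z_{\cS_k}\|-C\delta\|z\| .
\end{align}

For $Z'=[G,x_1,\ldots,x_4]$, \eqref{eq:a1} and \eqref{eq:a2} give $\frac12\|z\|\le49\|M_zZ'\|_F+C\delta\|z\|$. Thus $\|M_zZ'\|_F\ge\|z\|/200$ for small $\delta$. Since $N(Z')\le C$, rescaling $Z'$ completes the proof.

\section{Proof of Proposition \ref{prop:main}}\label{app:main}
\emph{1) Sharper beams}: Let $\cO_1=\{i\in\cO_0:\|E^He_i\|\le\eta^{1/4}\}$ and $\cN_1=\cI\cup\cO_1$. Let $B_1$ consist of the rows of $B$ in $\cO_1$, and put $F_1=B_1^HB_1-I\succeq-I$. By \eqref{eq:count} and Markov's inequality,
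\begin{align}\label{eq:m0}
n-|\cO_1|\le C\gamma n/\sqrt\eta,\qquad\|F_1\|_*\le\gamma n+n-|\cO_1|\le C\gamma n/\sqrt\eta .
\end{align}

Take $w_j=e_j$ for $j\in\cI$ and $w_i=U^He_i$ for $i\in\cO_1$. The matrix $BU^H$ is Hermitian, so $Bw_i=UB^He_i=e_i+UE^He_i$. Also $w_i=B^He_i-E^He_i$. Hence every $w_s$ is a $2\eta^{1/4}$-beam with $\|Bw_s\|\le1$. From $|F|\preceq B^HB+I$ we get $\ell(w_s)\le2$. The beams on each side are orthonormal, so $\sum_{s\in\cN_1}\ell(w_s)\le2\gamma n$.

\emph{2) Sampling}: Let $Q_1$ be a unitary eigenbasis of $F_1$, with eigenvalues $\lambda_k$. Apply Lemma \ref{lem:gauss} to $R$ with $T=[I;B;Q_1^H]$. As $T^HT=3I+F$ and $R\preceq2I$, we have $\Xi\preceq\eta(13I+R|F|R)$. Therefore
\begin{align}\label{eq:m1}
\tr(Y\Xi)\le C\eta(\tr Y+\gamma n)\qquad\text{whenever }0\preceq Y\preceq4I .
\end{align}

On $\cN_1$, set $t_j=1$ and $t_i=v_i$. Define the deficits
\begin{align}
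\xi_s=(t_s-p_s(X))_+,\qquad\zeta_k=\big((Q_1^HRQ_1)_{kk}-\|(Q_1^HX)_k\|^2\big)_+ .
\end{align}
Since $B^He_i=w_i+E^He_i$ and $\Xi\preceq R\preceq2I$, \eqref{eq:g2} gives $\E[\xi_s]\le2w_s^H\Xi w_s+5\sqrt\eta$ on $\cN_1$.

Now use \eqref{eq:m1} with $Y$ equal in turn to $\sum w_sw_s^H$, to $\sum\ell(w_s)w_sw_s^H$, and to the negative part of $F_1$. Together with \eqref{eq:g2} and \eqref{eq:m0}, this shows that the following bounds hold in expectation:
\begin{align}\label{eq:m2}
\sum_{s\in\cN_1}\xi_s\le C\sqrt\eta\,n,\qquad
\sum_{s\in\cN_1}\ell(w_s)\xi_s\le C\sqrt\eta\,\gamma n,\qquad
\sum_{\lambda_k<0}|\lambda_k|\zeta_k\le C\sqrt\eta\,\gamma n .
\end{align}
The three sums are nonnegative. By Markov's inequality, one realization $X$ satisfies all three bounds with $C$ replaced by $4C$. We fix it.

\emph{3) Energy balance}: By \eqref{eq:g1}, \eqref{eq:m0}, and \eqref{eq:m2},
\begin{align}
\tr(X^HF_1X)\le\tr(F_1R)+\eta\|F_1\|_*+\sum_{\lambda_k<0}|\lambda_k|\zeta_k\le\sum_{i\in\cO_1}t_i-n+C\sqrt\eta\,\gamma n .
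\end{align}
For outputs $i\notin\cO_1$, set $t_i=\min\{v_i,p_i(X)\}$, so that $0\le p_i(X)-t_i\le\eta$. Adding the outputs in $\cO_0\setminus\cO_1$ and using \eqref{eq:m0}, we obtain
\begin{align}
q(X)\le\sum_{i\in\cO_0}t_i-n+C\sqrt\eta\,\gamma n .
\end{align}

\emph{4) Filling the deficits}: The set $\cS=\{s\in\cN_1:\xi_s>\eta^{1/4}\}$ has $O(\eta^{1/4}n)$ elements. Apply Lemma \ref{lem:sparse} to it, with beams $w_s$ and amplitudes $\sqrt{\xi_s}$. The resulting column $x$ has power $\xi_s+O(\eta^{1/16})$ on $\cS$ and $O(\eta^{1/16})$ at every other port. By \eqref{eq:m2}, $q(x)\le\ell(x)\le C\sqrt\eta\,\gamma n$. Hence $X_0=[X,x]$ has the required properties.

\section{Proof of Theorem \ref{thm}}\label{app:thm}
We first analyze the scheme of Section \ref{sec:scheme} for $\gamma\le\gamma_0$, where $\kappa\gamma_0\le\delta$. Below, $C$ does not depend on $\epsilon$, $\eta$, $k_0$, or $\gamma_0$. The value of $\epsilon$ is fixed in step 4, and $\eta$ and $k_0$ depend only on it.

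\emph{1) Initialization}: Choose $\eta\le\epsilon^2$ so small that $|p_s(X_0)-t_s|\le\epsilon/12$ in Proposition \ref{prop:main}. At an irregular input, the missing power $\xi_j=1-(1-2\epsilon)p_j(X_0)$ lies in $[0,3\epsilon]$.

Apply Lemma \ref{lem:sparse} to these inputs, with beams $e_j$ and amplitudes $\sqrt{\xi_j/\epsilon}$, and multiply the result by $\sqrt\epsilon$. This gives $y=\sum_{j\notin\cI_0}\pm\sqrt{\xi_j}\,e_j$ with $\ell(y)\le C\epsilon\gamma n$ and with $p_i(y)\le C\epsilon\sqrt{\kappa\gamma}$ at all outputs. Fix $\gamma_0$ so that the last bound is at most $\epsilon/12$.

The anchor has power at most $\epsilon/12$ at every port and vanishes at irregular inputs. Hence \eqref{eq:inv} holds for $k=1$. The irregular inputs have power exactly one, and no later step changes them. By \eqref{eq:ell}, \eqref{eq:q}, and \eqref{eq:count},
\begin{align}\label{eq:t1}
q(X_1)&\le(1-2\epsilon)\Big(\sum_{i\in\cO_0}t_i-n\Big)+C\epsilon\gamma n\nonumber\\
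&=\sum_{i\in\cO_0}\tau_i-n+2\epsilon(n-|\cO_0|)+C\epsilon\gamma n\le\sum_{i\in\cO_0}\tau_i-n+C\epsilon\gamma n .
\end{align}

\emph{2) New coordinates}: The invariant \eqref{eq:inv} passes from $k$ to $k+1$ whenever, for some $\rho\in\R$,
\begin{align}\label{eq:step}
p_s(X_{k+1})-p_s(X_k)=\epsilon_k\big(1+u^{(k)}_s+r_s\big)+\rho\chi_s,\qquad|r_s|\le\tfrac18\quad\forall s\in\cN .
\end{align}
Indeed, we can then take $u^{(k+1)}=-2r$. For $k<k_0$, \eqref{eq:step} follows from Proposition \ref{prop:corr}. In addition, \eqref{eq:ell} and \eqref{eq:q} give
\begin{align}\label{eq:qstep}
q(X_{k+1})\le q(X_k)+C\epsilon_k\gamma n .
\end{align}

\emph{3) Reused coordinates}: Let $b=4C_0\sqrt{\epsilon_{k_0}}$, which tends to zero as $k_0$ grows. For $k\ge k_0$, we maintain \eqref{eq:inv} together with
\begin{align}\label{eq:inv2}
N(W_k)\le b,\qquad N(Z_k-\sqrt aZ)\le b .
\end{align}

For $Y\in V^d$, let $L_Y:V^d\to\chi^\perp$ send $Y'$ to the orthogonal projection of $(\langle(SY)_s,(SY')_s\rangle)_{s\in\cN}$ onto $\chi^\perp$. Its adjoint is $z\mapsto M_zY$. By \eqref{eq:Mz} and \eqref{eq:inv2}, $\|L_{W_k}\|\le2b$. For large $k_0$ and $z\perp\chi$, Proposition \ref{prop:anchor} gives
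\begin{align}
\|M_zZ_k\|_F\ge(c_0\sqrt a-2b)\|z\|\ge\tfrac12c_0\sqrt a\,\|z\| .
\end{align}
So $L_{Z_k}$ has a right inverse $L_{Z_k}^+$ of norm at most $2/(c_0\sqrt a)$. The real-linear map $\mathcal H_k=-L_{Z_k}^+L_{W_k}$, from $V^{d_1}$ to $V^{d_2}$, therefore has norm at most $\beta\triangleq4b/(c_0\sqrt a)$.

Apply Proposition \ref{prop:corr} to $u^{(k)}$ and the contraction $\hat S\mathcal H_k/(2\beta)$, written in real coordinates. Let $\Delta_k$ be the resulting block, and put $\Theta_k=\mathcal H_k\Delta_k$. For large $k_0$,
\begin{align}
N(\Theta_k)\le2\beta C_0\sqrt{2d_2}\le\tfrac14 .
\end{align}

Since $L_{Z_k}\Theta_k+L_{W_k}\Delta_k=0$, the cross terms created by \eqref{eq:update} form a multiple of $\chi$ on $\cN$. The remaining change in power is $\epsilon_k(p_s(\Delta_k)+p_s(\Theta_k))$, and $p_s(\Theta_k)\le1/16$. This proves \eqref{eq:step}. The bound \eqref{eq:inv2} persists because $\sum_{k\ge k_0}\sqrt{\epsilon_k}\le4\sqrt{\epsilon_{k_0}}$.

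All these properties survive replacing $(\Delta_k,\Theta_k)$ by $(-\Delta_k,-\Theta_k)$. We choose the sign that makes the linear term in the change of $q$ nonpositive. The quadratic term is at most $\epsilon_k(\ell(\Delta_k)+\ell(\Theta_k))$, so \eqref{eq:qstep} holds for $k\ge k_0$ as well.

\emph{4) The limit}: The increments in \eqref{eq:update} are summable, so $X_k$ converges to a matrix $X$. By \eqref{eq:inv}, the vector $\tau-p(X)$ is a multiple of $\chi$ on $\cN$. Since $\tau_j=1$, every input has power exactly one. Moreover, $p_i(X)=\tau_i+\rho$ on $\cO_0$ for a single number $\rho$. By \eqref{eq:t1} and \eqref{eq:qstep},
\begin{align}
\sum_{i\in\cO_0}\tau_i+|\cO_0|\rho-n=q(X)\le\sum_{i\in\cO_0}\tau_i-n+C\epsilon\gamma n .
\end{align}
As $|\cO_0|\ge n/2$, we get $\rho\le C\epsilon\gamma$. Thus \eqref{eq:v} gives
\begin{align}
p_i(X)\le1-(1-2\epsilon)\frac\gamma{14}+C\epsilon\gamma,\qquad i\in\cO_0 .
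\end{align}

At an irregular output, the columns other than those of $X_0$ have total power $O(\epsilon)$. This follows from $N(\Delta_k)\le C_0$ and \eqref{eq:inv2}. Hence
\begin{align}
p_i(X)\le v_i+C\epsilon\le1-\frac\gamma{14}-\frac1{14\kappa}+C\epsilon,\qquad i\notin\cO_0 .
\end{align}
For a small absolute $\epsilon$, both bounds are at most $1-\gamma/15$. The matrix $X$ has $d(\eta)+2+d_2+k_0d_1$ columns, which is an absolute constant.

\emph{5) The case $\gamma>\gamma_0$}: Given $\omega\in(0,1)$, use Proposition \ref{prop:main} to obtain $X_0$ with $|p_s(X_0)-t_s|\le\omega$ at all ports. After dividing $X_0$ by $\sqrt{1+\omega}$, the missing input powers lie in $[0,2\omega]$. Lemma \ref{lem:sparse}, applied to all inputs and rescaled as in step 1, fills them exactly with one column whose output powers are $O(\omega)$. Every output then has power at most $1-\gamma/14+C\omega$. This is at most $1-\gamma/15$ when $\omega$ is a small constant multiple of $\gamma_0$.

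Padding with zero columns gives one $d$ for both cases, and multiplying by $n$ proves \eqref{eq:thm}. If $D_d(A)=\sqrt n$, then $A^HA=nI$. This forces $|A_{ij}|=1$, so $A$ is Hadamard. Conversely, a Hadamard matrix satisfies $\|AX\|_F^2=n^2$ for every $X$ with unit rows, so $D_d(A)\ge\sqrt n$.

\end{document}
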